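\documentclass{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\UH}{\mathbb H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\numberwithin{equation}{section}

\title{David homeomorphisms between geometrically finite Basilicas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo, Mj, and Mukherjee conjectured that one geometrically finite Basilica can be mapped onto another by a David homeomorphism whenever some homeomorphism between them takes parabolic prime ends to parabolic prime ends. We show that this fails for the Julia sets of $2z^2-z^3$ and $z^2-3/4$. The missing hypothesis is that a point that is already parabolic may not acquire further parabolic prime ends. We prove the corrected statement, with a converse, for Kleinian groups, for polynomials, and for all other rational maps outside one explicit class. As applications, we confirm the original conjecture for Kleinian groups and show that the David hierarchy is not a partial order.
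\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper asks when one Basilica arising in conformal dynamics is the image of another under a David homeomorphism. We disprove the answer conjectured in \cite{LMM26} and prove a corrected one. The maps that we construct do not conjugate the given dynamical systems, which may have different degrees or may be a rational map and a group.

\subsection{The David hierarchy conjecture}
A \emph{Basilica} is the image $K$ of the Julia set $J(z^2-1)$ under a homeomorphism of $\widehat\C$. One component $U_\infty$ of $\widehat\C\setminus K$ has boundary $K$. The other components are Jordan regions, which we call \emph{bubbles}. A point on the boundaries of two bubbles is a \emph{contact point}. We call $K$ \emph{geometrically finite} if it is the Julia set of a geometrically finite rational map or the limit set of a geometrically finite Kleinian group.

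The dynamics acts on the circles of prime ends of the complementary components, by Blaschke products or by Fuchsian groups. A prime end is \emph{parabolic} if it is eventually mapped to a parabolic periodic point of this action, or is fixed by a parabolic element, respectively. Otherwise it is \emph{hyperbolic}. A point of $K$ is \emph{parabolic} if at least one prime end at that point is parabolic.

A homeomorphism of $\widehat\C$ taking $K_1$ onto $K_2$ is \emph{weakly type-preserving} if it takes parabolic prime ends to parabolic prime ends. We write $K_1\succeq K_2$ if some David homeomorphism of $\widehat\C$ takes $K_1$ onto $K_2$.

\begin{conjecture}[David hierarchy; {\cite[\S1.2]{LMM26}}]
Let $K_1,K_2$ be geometrically finite Basilicas. If there is a weakly type-preserving homeomorphism from $K_1$ to $K_2$, then $K_1\succeq K_2$.
\end{conjecture}

The case $K_1=J(z^2-1)$ is \cite[Theorem D]{LMM26}. The same paper shows that many Basilicas are quasiconformally equivalent to $J(z^2-3/4)$. The use of David maps to turn repelling points into parabolic ones goes back to Ha\"issinsky \cite{Hai98} and was developed in \cite{LMMN25,LN24}. Our first result shows that the conjecture is false.

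\begin{theorem}[Counterexample]\label{theorem:counter}
Let $K_1=J(2z^2-z^3)$, and let $K_2$ be $J(z^2-3/4)$ or any geometrically finite Kleinian Basilica. Every homeomorphism of $\widehat\C$ taking $K_1$ onto $K_2$ is weakly type-preserving, but none is a David map.
\end{theorem}

This follows from a general obstruction. Two prime ends at a point are \emph{adjacent} if they are consecutive in the cyclic order around it.

\begin{theorem}[Persistence of cusps]\label{theorem:cusps}
Let $\phi$ be a David homeomorphism of $\widehat\C$ taking $K_1$ onto $K_2$, where both are geometrically finite Basilicas. Let $x\in K_1$ be a parabolic point such that $\phi(x)$ is a contact point or a parabolic point. Then $\phi$ takes each hyperbolic prime end at $x$ to a hyperbolic one. It takes each parabolic prime end at $x$ that is adjacent to a hyperbolic one to a parabolic one.
\end{theorem}

Earlier obstructions of this kind concern maps onto a round disk. See \cite{IOZ21} for smooth cusps and \cite[Section 6]{LN24} for parabolic basins.

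\subsection{Main extension theorem}
Theorem \ref{theorem:cusps} suggests the following definition.

\begin{definition}
An orientation-preserving homeomorphism of $\widehat\C$ taking $K_1$ onto $K_2$ is \emph{admissible} if, at each parabolic point of $K_1$, it takes parabolic prime ends to parabolic ones and hyperbolic prime ends to hyperbolic ones.
\end{definition}

Nothing is required at the other points of $K_1$, so these may become parabolic. We work under one hypothesis.
\begin{enumerate}[label=(B)]
\item\label{condition:B} Every parabolic point lies on the boundary of a bubble.
\end{enumerate}
It holds for all polynomials and all Kleinian groups; see Section \ref{section:marked}. It fails only for rational maps for which $U_\infty$ is the basin of a parabolic point that lies on no bubble.

\begin{theorem}[David extension]\label{theorem:main}
Let $K_1,K_2$ be geometrically finite Basilicas satisfying \ref{condition:B}. The following are equivalent.
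\begin{enumerate}[label=\normalfont(\arabic*)]
\item\label{main:1} There is an admissible homeomorphism from $K_1$ to $K_2$.
\item\label{main:2} There is a weakly type-preserving David homeomorphism from $K_1$ to $K_2$.
\end{enumerate}
If every parabolic point of $K_1$ is a contact point at which both prime ends of $U_\infty$ are hyperbolic, then these are also equivalent to $K_1\succeq K_2$.
\end{theorem}

The analytic idea comes from Luo and Ntalampekos \cite[Section 4]{LN24}, who refine \cite{LMMN25}. They use an elevator to move a small arc next to one of finitely many hyperbolic or parabolic points. There they show that a conjugacy distorts arcs of length $t$ by at most $O(\log(1/t))$.

Two more ingredients are needed here. First, there is no conjugacy to start from, so we construct a boundary map by a finite subdivision rule. Piecewise dynamical homeomorphisms of Basilicas are also used in \cite{BF25,LMM26}. Second, a bound in terms of $t$ alone is too weak when $K_1$ has cusps, because an arc of harmonic measure $t$ inside a cusp can have diameter a negative power of $\log(1/t)$. We therefore locate the distortion. It is large only near points that are not parabolic in $K_1$, and there we can estimate areas.

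We do not treat rational maps that violate \ref{condition:B}, or other conformal dynamical systems such as Schwarz reflections. Outside the setting of the last sentence of Theorem \ref{theorem:main}, we do not decide whether $K_1\succeq K_2$ implies \ref{main:1}.

\subsection{Kleinian Basilicas}
For groups the original conjecture survives.

\begin{corollary}\label{corollary:klein}
Let $K_1,K_2$ be geometrically finite Basilicas, where $K_1$ is Kleinian and $K_2$ is Kleinian or a polynomial Julia set. If there is an orientation-preserving, weakly type-preserving homeomorphism from $K_1$ to $K_2$, then $K_1\succeq K_2$.
\end{corollary}

It was expected in \cite[\S1.2]{LMM26} that $\succeq$ is a partial order on quasiconformal classes. This fails, even for groups.

\begin{corollary}\label{corollary:order}
There are geometrically finite Kleinian Basilicas with $K_1\succeq K_2$ and $K_2\succeq K_1$ that are not quasiconformally equivalent.
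\end{corollary}

\section{Preliminaries}

Areas are spherical, and $|I|$ is the length of an interval $I$. Implicit constants depend only on the dynamical systems and on choices that are made once.

\subsection{David maps}
An orientation-preserving homeomorphism $\phi$ of $\widehat\C$ is a \emph{David map} if $\phi\in W^{1,1}_{\rm loc}$ and $\exp(cK_\phi)$ is integrable for some $c>0$, where $K_\phi=(1+|\mu_\phi|)/(1-|\mu_\phi|)$. We use three facts.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $\exp\big(c(1+|\mu|)/(1-|\mu|)\big)$ is integrable for some $c>0$, then $\mu$ is the Beltrami coefficient of a David map \cite[Theorem 20.6.2]{AIM09}.
\item\label{D2} The boundary of a John domain is removable for continuous $W^{1,1}$ functions \cite{JS00}. Its image under a David map is conformally removable \cite[Section 2]{LMMN25}. This applies to $J(z^2-1)$ by \cite{CJY94}.
\item\label{D3} The inverse of a David map $\phi$ lies in $W^{1,2}_{\rm loc}$ \cite{HK06}. By the chain rule and a change of variables, every locally Lipschitz function $v$ on an open set $U$ satisfies
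$$\int_{\phi(U)}|\nabla(v\circ\phi^{-1})|^2\le\int_U K_\phi|\nabla v|^2 .$$
\end{enumerate}

\subsection{Extensions of circle homeomorphisms}
We need a pointwise bound for the Beurling--Ahlfors extension \cite{BA56}; compare \cite{CCH96}.

\begin{lemma}\label{lemma:BA}
Let $H$ be an increasing homeomorphism of $\R$. The dilatation of its Beurling--Ahlfors extension at $x+iy$ is $\lesssim\max_{I'}|H(I)|/|H(I')|$. Here $I=[x-y,x+y]$ and $I'$ ranges over the subintervals of $I$ of length $|I|/4$.
\end{lemma}

\begin{proof}
Up to a fixed linear map, the extension has components $\int_0^1H(x\pm ty)\,dt$. Normalize $x=0$, $y=1$, and $H(0)=0$. Put $a=H(1)$, $b=-H(-1)$, $a'=\int_0^1(H(1)-H)$, and $b'=\int_{-1}^0(H-H(-1))$. The partial derivatives are $a,a',b,-b'$, with $0<a'\le a$ and $0<b'\le b$. So the dilatation is $\lesssim(a^2+b^2)/(ab'+a'b)$. By symmetry assume $a\ge b$. The bound is then $\lesssim a/b'$, and $2b'\ge H(-1/2)-H(-1)$.
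\end{proof}

We extend circle homeomorphisms to $\D$ by applying this construction to their lifts.

\subsection{Limbs and segments}
We recall the topology of a Basilica $K$. The \emph{outer circle} is the circle of prime ends of $U_\infty$. Its projection onto $K$ identifies the two prime ends at each contact point and nothing else. These prime ends are dense, and for each $\varepsilon>0$ only finitely many identified pairs are more than $\varepsilon$ apart. The bubbles form a null sequence, their contact graph is a tree, and contact points are dense on the boundary of each bubble.

A point on the boundary of exactly one bubble is \emph{simple}. The boundaries of bubbles form two \emph{branches} at a simple point and four at a contact point. Each branch is flanked by a prime end of a bubble and by an adjacent prime end of $U_\infty$.

A contact point $p$ cuts $K$ into two closed pieces. Each piece, together with the bubbles that it bounds, is a \emph{limb} with \emph{root} $p$. Its \emph{root bubble} is its bubble that has $p$ on the boundary. If $p\in\partial B$, then the limb with root $p$ that does not contain the bubble $B$ \emph{hangs from $B$ at $p$}.

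A \emph{segment} on $B$ is a closed, positively oriented arc of $\partial B$ together with all limbs hanging at the points of the open arc. We regard a limb as the segment on its root bubble that begins and ends at the root. A segment determines an interval on the outer circle and an interval on the circle of prime ends of $B$.

\section{Marked points and standard segments}

In this section $K$ is a geometrically finite Basilica, associated to a rational map $f$ or a group $G$. After passing to a subgroup of finite index, we assume that $G$ is torsion-free.

\subsection{Marked points}\label{section:marked}
Consider first a rational map. The boundary of a bubble is nowhere dense in $K$, so $U_\infty$ is completely invariant. Counting prime ends of $U_\infty$ shows that a critical point in $K$ is a contact point of local degree $2$ with simple image. Away from critical points, $f$ preserves contact points and simple points.

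Every bubble is eventually periodic, and periodic bubbles have finitely many contact points with each other. Hence the orbit of a contact point either meets a critical point or falls into a fixed finite set. So the contact points lie in finitely many grand orbits of periodic points.

The return map on the circle of a periodic component is a Blaschke product that is conjugate on the circle to $z^d$ for some $d\ge2$. Its periodic points are repelling, except for one fixed point of multiplicity $3$ if the component is a parabolic basin. For a polynomial, $U_\infty$ has no parabolic prime end, so \ref{condition:B} holds.

Consider next a group. There are finitely many orbits of components, and their stabilizers act as Fuchsian lattices. A contact point is fixed by a parabolic element preserving both bubbles \cite{Mas74}. This element fixes one prime end of each bubble and two of $U_\infty$. Thus at a contact point the prime ends of the bubbles are parabolic and those of $U_\infty$ are hyperbolic. At a simple parabolic point both prime ends are parabolic. Every parabolic fixed point is doubly cusped, and at most one of its two cusps belongs to $U_\infty$. So \ref{condition:B} holds.

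In both cases we fix a set of \emph{marked points} on the boundaries of bubbles. It is a finite union of grand orbits of periodic points, or of $G$-orbits of fixed points. It contains all contact points and all simple parabolic points. We also require that the \emph{plain} marked points, those that are simple and not parabolic, be dense on the boundary of every bubble. For a map, this is achieved by marking a simple repelling periodic point, outside the postcritical set, on each periodic bubble. For a group, we mark a loxodromic fixed point on one bubble from each orbit.

\subsection{Hyperbolic and parabolic prime ends}\label{section:local}
Each branch at a marked point $p$ carries a contraction $g_p$ toward $p$. For a group, $g_p$ is the generator of the cyclic stabilizer of $p$ that contracts the branch. For a map, fix $N$ such that $f^N$ fixes all prime ends at all periodic marked points. If $p$ is periodic, then $g_p$ is the local inverse of $f^N$. In general we pull this back along the orbit of $p$. The dynamics conjugates $g_p$ to the contraction at the image of $p$.

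Let $A$ be a prime end at $p$, and let $s$ denote the distance to $A$ on its circle. If $A$ is hyperbolic, then $g_p(s)=\lambda s+O(s^2)$ with $0<\lambda<1$. If $A$ is parabolic, then $g_p(s)=s-cs^{\nu+1}+O(s^{\nu+2})$ with $c>0$, where $\nu=1$ for groups and $\nu=2$ for maps. The numbers $\lambda$ and $\nu$ are the same on the two sides of $A$. On a fundamental interval $E$ near $A$, the iterates $g_p^k$ have uniformly bounded distortion, and for $k\ge1$
\begin{equation}\label{tail}
\begin{aligned}
|g_p^k(E)|&\simeq\lambda^k, &\dist(g_p^k(E),A)&\simeq\lambda^k &&\text{if $A$ is hyperbolic},\\
|g_p^k(E)|&\simeq k^{-1-1/\nu}, &\dist(g_p^k(E),A)&\simeq k^{-1/\nu} &&\text{if $A$ is parabolic}.
\end{aligned}
\end{equation}

\subsection{Models and types}
For a map, the critical points and the periodic marked points form a finite set of \emph{special points}. A limb is \emph{free} if it contains no special point. A segment with distinct endpoints is \emph{free} if it contains no special point other than its endpoints.

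By induction along the contact tree, $f$ maps a free limb homeomorphically onto a limb. Since $f$ is expansive on the outer circle, some iterate of a free limb is not free. The iterate just before the first such one is the \emph{model} of the limb. A limb that is not free is its own model.

For a group, all limbs and segments are called free, and the model of a limb is a fixed representative of its orbit.

Let $p$ be a marked point on $\partial B$. If $p$ is a contact point, its \emph{type} on $B$ is the model of the limb hanging from $B$ at $p$. If $p$ is simple, its type records which of its two prime ends are parabolic. In both cases the type determines which prime ends at $p$ are parabolic.

\begin{lemma}\label{lemma:types}
Free limbs have finitely many models. On the boundary of each bubble there are finitely many types, and each occurs either finitely often or densely.
\end{lemma}

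\begin{proof}
For a group this follows from Section \ref{section:marked}, since orbits of lattices are dense.

For a map, a limb that is not free contains one of finitely many bubbles. Its outer interval therefore has length bounded below. If $M$ is the model of a free limb, then neither $f(M)$ nor the limb opposite to $M$ is free. So the two prime ends of $U_\infty$ at the root of $M$ are a definite distance apart, which leaves finitely many possibilities.

Only finitely many limbs hanging from a given bubble $B$ are not free. Hence there are finitely many types on $\partial B$. Moreover, there is a finite set $Z_B\subset\partial B$ of marked points such that, at every other marked point of $\partial B$, the map $f$ preserves the type and the hanging limb, if there is one, is free.

Let $Y$ be a finite forward invariant set of marked points. We require that it contain the periodic marked points and, for each periodic bubble $B$, the set $Z_B$ and at least two points of $\partial B$. If a type occurs infinitely often on a bubble, then it occurs at a point $q\notin Y$ on a periodic image of that bubble. All preimages of $q$ on the cycle of bubbles avoid $Y$, so they have the same type. They are dense. Pulling back to the original bubble changes the type at finitely many points only.
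\end{proof}

\subsection{Standard segments}
From now on segments have marked endpoints. A segment $S$ is a \emph{copy} of a segment $M$ if an iterate of $f$, or an element of $G$, maps $S$ homeomorphically onto $M$ and preserves the types on the open arc. We call this map a \emph{chart} of $S$. Every limb is a copy of its model.

\begin{lemma}\label{lemma:standard}
There is a finite family of free segments, whose copies we call \emph{standard}, such that every segment can be cut at finitely many marked points into standard segments. For a map, the charts can be taken to be arbitrarily high iterates.
\end{lemma}

\begin{proof}
For a map, take the segments between consecutive points of $Y$ on the periodic bubbles. Let $S$ be a segment on $B$, and let $f^k(B)$ be periodic. Consider the endpoints of $S$ and the points $p\in\partial B$ with $f^j(p)\in Z_{f^j(B)}$ for some $j<k$. For all large $n$, the map $f^n$ sends this finite set into $Y$. Cut $S$ at the points of $f^{-n}(Y)$ on its arc.

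For a group, choose a $G$-invariant ideal triangulation of the bubbles with vertices at the cusps. Its edges cut off finitely many segments modulo $G$. A geodesic between two cusps meets finitely many triangles, so every arc between cusps is a finite union of such arcs. For each orbit of plain marked points $p$ and each branch at $p$, add one segment joining $p$ to a cusp. Its images under $g_p^k$ are arbitrarily small segments ending at $p$, and this reduces the general case to the previous one.
\end{proof}

\section{Main extension theorem}

In this section we prove that \ref{main:1} implies \ref{main:2} in Theorem \ref{theorem:main}. Let $\Phi$ be an admissible homeomorphism from $K_1$ to $K_2$.

\subsection{Matched subdivisions}
Fix a contact point of $K_1$. The two limbs rooted there are the \emph{top limbs}. A limb is \emph{outward} if it is contained in a top limb. We use the same terms for the images under $\Phi$. Only finitely many outward limbs are not free, so outward limbs have finitely many models.

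A type $\tau_1$ of $K_1$ and a type $\tau_2$ of $K_2$ are \emph{compatible} in the following cases:
\begin{itemize}
\item they are the models of $L$ and $\Phi(L)$ for some outward limb $L$;
\item they are types of simple points, and either $\tau_1$ is plain or $\tau_1=\tau_2$.
\end{itemize}
Suppose that $p_1,p_2$ have compatible types and that $p_1$ is parabolic. Then corresponding prime ends at $p_1$ and $p_2$ are both parabolic or both hyperbolic.

Segments $S_1$ of $K_1$ and $S_2$ of $K_2$ are \emph{matched} if each type that occurs on the open arc of one of them is compatible with a type that occurs densely on the arc of the other. This property passes to subsegments and is preserved by charts.

\begin{lemma}\label{lemma:cut}
There are finite families $\mathcal M_1,\mathcal M_2$ of free segments with the following property. Any two matched segments $S_1,S_2$ can be cut at equally many points so that corresponding points have compatible types and each piece of $S_i$ is a copy of a member of $\mathcal M_i$.
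\end{lemma}

\begin{proof}
By Lemma \ref{lemma:standard}, there is $m$ such that each standard segment splits into at least $2$ and at most $m$ standard segments. Consider a member of the family in that lemma, and a list of at most $m$ types that are dense on its arc. For each such member and list, fix points on the open arc that have these types in this order. Let $\mathcal M_i$ consist of all the resulting pieces.

Cut $S_i$ into $k_i$ standard segments. By repeatedly splitting a piece of the one that has fewer pieces, we arrange that $|k_1-k_2|<m$. Merge the two lists of cutting points into a single list by alternating between them, with the surplus at the end. Each entry that comes from one segment needs a partner in the other, and we choose for it a compatible type that is dense there. Each standard piece must then receive at most $m$ partners. We place them, through its chart, at the points fixed above.
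\end{proof}

A \emph{state} is a pair $(M_1,M_2)$ that is either a compatible pair of model limbs or a matched pair in $\mathcal M_1\times\mathcal M_2$. There are finitely many states.

\begin{lemma}[Subdivision rule]\label{lemma:rule}
For each state $(M_1,M_2)$ there are increasing sequences $(p_{i,j})_{j\in\mathbb Z}$ of marked points on the open arc of $M_i$, $i=1,2$, that converge to the endpoints and satisfy the following.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The points $p_{1,j}$ and $p_{2,j}$ have compatible types.
\item The segments from $p_{i,j}$ to $p_{i,j+1}$, $i=1,2$, are copies of the two members of a state.
\item\label{rule:iii} Near each endpoint $a_i$, the contraction $g_{a_i}$ shifts the sequence by a number of places that is the same for $i=1,2$. It also respects the charts of the segments and of the hanging limbs.
\end{enumerate}
\end{lemma}

\begin{proof}
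Suppose first that $M_1,M_2$ are matched. Close to the initial points $a_i$, choose points $u_i$ of compatible types. If they are close enough, then $g_{a_i}$ preserves types between $a_i$ and $u_i$. Apply Lemma \ref{lemma:cut} to the segments from $g_{a_i}(u_i)$ to $u_i$, and transport the result by all the iterates $g_{a_i}^k$. Do the same at the terminal points, and apply Lemma \ref{lemma:cut} to the remaining middle segments.

For a map, the transported charts must be iterates of $f$. Suppose that $f^l(a_i)$ is periodic. Then $f^{l+kN}\circ g_{a_i}^k=f^l$, so it suffices to use charts $f^n$ with $n\ge l$ in the fundamental segment. This is possible by Lemma \ref{lemma:standard}.

Now let $M_1,M_2$ be the models of $L$ and $\Phi(L)$, with root bubbles $B_1,B_2$. Transporting $\Phi$ by the charts gives a homeomorphism $\Psi\colon\partial B_1\to\partial B_2$. Away from the root, $\Psi$ pairs contact points of compatible types and preserves the type of each simple parabolic point.

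By Lemma \ref{lemma:types}, only finitely many marked points have a type that is not dense on $\partial B_i$. None of them is plain. We pair each such point with its image or preimage under $\Psi$. If such a preimage is simple and not parabolic, we replace it by a nearby plain marked point, keeping the cyclic order. The paired points have compatible types.

We claim that they cut $M_1,M_2$ into matched segments. Indeed, a dense type of contact points on one curve is paired by $\Psi$ infinitely often with a single type on the other curve, and that type is then dense. A dense simple parabolic type on $\partial B_1$ is also dense on $\partial B_2$. Finally, the plain type is dense on both curves, and the plain type of $K_1$ is compatible with every simple type. We now proceed as in the first case, using the contractions at the roots and Lemma \ref{lemma:cut} elsewhere.
\end{proof}

The \emph{children} of $M_i$ in a given state are the segments between consecutive points $p_{i,j}$ and the limbs hanging at these points. Corresponding children are again copies of the two members of a state.

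Starting with the top limbs and applying the rule repeatedly through the charts, we obtain corresponding nested families of \emph{cells} in $K_1$ and $K_2$. Each cell $C$ has a chart $F_C$ onto a member of a state, which we call its model. This chart is the composition of the successive charts. If the model is not free, then $F_C$ is the identity, because the children of a free segment or limb are copies of free ones and are reached only through free models.

\subsection{The elevator}
We fix Riemann maps for $U_\infty$ and for the bubbles that carry the arcs of the models. On the root bubble $B$ of a cell that is a limb, we use the coordinate transferred from the model by the chart. Every cell gives an interval on the outer circle. On the circle of $B$ we consider that limb, which gives the whole circle cut at the root, and those of its descendants that are segments on $B$. We also call these intervals cells.

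\begin{lemma}[Elevator]\label{lemma:elevator}
On each of these circles, the derivative of $F_C$ satisfies $|F_C'|\simeq1/|C|$ on the closed interval $C$, uniformly over all cells $C$.
\end{lemma}

\begin{proof}
Let $C'$ be the parent of $C$, with model $M'$, and let $D=F_{C'}(C)$. Then $F_C=F_D\circ F_{C'}$. By Lemma \ref{lemma:rule} \ref{rule:iii}, the chart $F_D$ is one of finitely many analytic diffeomorphisms, possibly precomposed with the inverse of some $g^k$. By Section \ref{section:local} it has bounded distortion.

It remains to bound the distortion of $F_{C'}^{-1}$ on $D$. We may assume that this map is not the identity in our coordinates. Then $M'$ is free, and the complement of the interval $C'$ has length bounded below. By \eqref{tail} we have $|D|\lesssim\dist(D,\partial M')$.

We claim that $F_{C'}^{-1}$ extends univalently to each disk that is centered on $D$ and has radius $c\dist(D,\partial M')$, for a uniform $c>0$. For a group this is clear. For a map, it is an inverse branch of a Blaschke product whose critical values lie in the postcritical set, read in the disk and reflected. This set can accumulate on the circle only at a periodic parabolic prime end, and it approaches that prime end orthogonally to the circle. Such a prime end is not interior to $M'$, by \ref{condition:B} and because $M'$ is free. This proves the claim.

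The extension omits the complement of $C'$ in the circle. Koebe's theorem now completes the proof.
\end{proof}

By the lemma and \eqref{tail}, the cells have the following properties, in $K_1$ and in $K_2$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Adjacent children of a cell have comparable lengths.
\item\label{C2} The length of a child is at most a constant times its distance to the endpoints of the parent.
\item\label{C3} A child is shorter than its parent by a definite factor.
\end{enumerate}

\begin{lemma}\label{lemma:h}
The correspondence of cells defines a homeomorphism $h\colon K_1\to K_2$ that takes boundaries of bubbles to boundaries of bubbles. On each cell, the charts conjugate $h$ to a homeomorphism that depends only on the state. At each parabolic point of $K_1$, the map $h$ preserves both the parabolic and the hyperbolic prime ends.
\end{lemma}

\begin{proof}
By \ref{C3}, the endpoints of cells are dense on both outer circles. So the correspondence extends to a homeomorphism of these circles. Every contact point is eventually an endpoint of a cell, since otherwise its outward limb would lie in cells of all generations. Hence the circle homeomorphism respects the identifications in both directions and descends to $h$. The first two claims now follow from the construction.

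Endpoints of cells are paired with compatible types. For the last claim it therefore suffices to show that each simple parabolic point $x\in K_1$ is an endpoint of a cell. If not, then $x$ lies on the open arcs of a nested sequence of segments $C_n$ with $|C_n|\to0$.

For a map, the charts $F_{C_n}$ are higher and higher iterates. So $F_{C_n}(x)$ is eventually periodic, contrary to the freeness of the models. For a group, choose an invariant family of horodisks at the cusps of the bubbles that avoids the base points of the fixed Riemann maps. Since $|F_{C_n}'(x)|\to\infty$, the image of the horodisk at $x$ eventually contains such a base point. This is a contradiction.
\end{proof}

\subsection{Distortion estimates}
Let $H$ be the map induced by $h$ on one of our circles. An endpoint $A$ of a cell is \emph{degenerate} if $A$ is hyperbolic and $H(A)$ is parabolic. By Lemma \ref{lemma:h}, \emph{a degenerate prime end lies at a point of $K_1$ that is not parabolic}. We denote by $C_A$ one of the two cells that end at $A$. These have comparable lengths.

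\begin{proposition}\label{proposition:distortion}
Let $I'\subset I$ be intervals with $|I'|=|I|/4$. Then either $|H(I)|\lesssim|H(I')|$, or there is a degenerate prime end $A$ with $\dist(I,A)\le|I|\le|C_A|$ and
$$|H(I)|\lesssim\log\big(e|C_A|/|I|\big)\,|H(I')|.$$
\end{proposition}

\begin{proof}
For a cell $C$, let $H_C$ be the map that is linear on each child of $C$ and agrees with $H$ at the endpoints of the children. Suppose that $x\in C$ is at distance $s|C|$ from the nearer endpoint $A$. By Lemma \ref{lemma:rule} \ref{rule:iii}, Lemma \ref{lemma:elevator}, and \eqref{tail},
\begin{equation}\label{slope}
H_C'(x)\simeq\frac{|H(C)|}{|C|}\,\psi_A'(s).
\end{equation}
Here $\psi_A(s)=(\log(e/s))^{-1/\nu}$ if $A$ is degenerate. Otherwise $\psi_A(s)=s^\beta$, with $\beta$ in a finite set of positive numbers. The exponent is $\log\lambda_2/\log\lambda_1$ for two hyperbolic prime ends and $\nu_1/\nu_2$ for two parabolic ones. In particular, $\psi_A$ is the same on both sides of $A$.

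Next, fix $c>0$. Let $J\subset C$ be an interval with $|J|\ge c|D|$ for every child $D$ that meets $J$. We claim that
\begin{equation}\label{compare}
|H(J)|\simeq|H_C(J)|,
\end{equation}
with constants depending on $c$. If $J$ contains a child, then by \ref{C1} both sides are comparable to the sum of $|H(D)|$ over the children that meet $J$. Otherwise $J$ meets at most two children and contains a definite proportion of one of them, say $D$. There are finitely many states, and the inverses of their homeomorphisms are uniformly continuous. By Lemma \ref{lemma:elevator} and \ref{C1}, both sides of \eqref{compare} are then comparable to $|H(D)|$.

We may assume that $I$ is short. Let $C$ be the smallest cell that contains $I$, if there is one. If $|I|\ge c|D|$ for every child $D$ that meets $I$, then \eqref{compare} applies to $I$ and to $I'$ in $C$.

Otherwise, provided that $c$ is small, \ref{C1} shows that $I$ contains the common endpoint $A$ of two adjacent children and lies in their union. The same description holds, with top cells in place of children, if no cell contains $I$. Cut $I$ and $I'$ at $A$. Each piece either ends at $A$, or has length $|I|/4$ and lies within distance $|I|$ of $A$. By \ref{C2}, the estimate \eqref{compare} applies to each piece in its own cell.

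In all cases, \eqref{slope} reduces the problem to comparing the integrals of $\psi_A'(|s|)$ over an interval of length $t$ and over a subinterval of length $t/4$. The ratio is bounded if $\psi_A$ is a power, if $t\simeq1$, or if the interval is at distance at least $t$ from $0$. In the remaining case it is
$$\lesssim\frac{\psi_A(2t)}{t\,\psi_A'(2t)}\simeq\log(e/t).\qedhere$$
\end{proof}

\subsection{Area estimates and construction of the David map}
For a degenerate prime end $A$ of a component with Riemann map $\omega$, put
$$N_A(\varepsilon)=\omega\big(\D\cap B(A,\varepsilon|C_A|)\big).$$

\begin{lemma}\label{lemma:area}
There is $\alpha>0$ such that $\sum_A\area N_A(\varepsilon)\lesssim\varepsilon^\alpha$ for all small $\varepsilon$. The sum is over the degenerate prime ends of all complementary components of $K_1$.
\end{lemma}

\begin{proof}
Let $A$ lie at the point $x$. Put $F=F_{C_A}$, $a=F(x)$, and $A^*=F(A)$. There are finitely many possibilities for $A^*$. Since $x$ is not parabolic, $a$ is eventually repelling or is a loxodromic fixed point.

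Choose a small disk $\Delta$ centered at $a$ that contains no postcritical point other than $a$. Let $V$ be the component of $F^{-1}(\Delta)$ that contains $x$. The local degree of $F$ at $x$ is $m\in\{1,2\}$. Hence $F|_V$ is a conformal map $\chi\colon V\to\D$, with $\chi(x)=0$, followed by $z\mapsto z^m$ and a M\"obius map onto $\Delta$.

If $\Delta$ is small enough, then $V$ omits a fixed open set. For a map, take a forward invariant open subset of $U_\infty$ that is disjoint from $\Delta$. For a group, take a small neighborhood of the base point of $U_\infty$. If $V$ met it, then $F^{-1}$ would move a point very close to the outer prime end at $a$ to a point near the center of the disk. It would then have large distortion on the outer interval of the model, contrary to Lemma \ref{lemma:elevator}. Thus Koebe's theorem applies to $\chi^{-1}$ with uniform constants.

We now pass to disk coordinates, and let $\omega^*$ be the Riemann map at $A^*$. Since $A^*$ is hyperbolic, $F^{-1}$ extends univalently to a fixed disk around $A^*$. By Lemma \ref{lemma:elevator}, its derivative is comparable to $|C_A|$ on a smaller fixed disk $\Delta^*$. We take $\Delta^*$ so small that $\omega^*(\Delta^*\cap\D)$ is compactly contained in $\Delta$.

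The map $\omega^*$ is H\"older continuous at $A^*$, because $g_a$ contracts geometrically both at $A^*$ and at $a$. It follows that $\chi(N_A(\varepsilon))\subset B(0,\varepsilon^{\alpha/2})$ for a uniform $\alpha>0$ and all small $\varepsilon$.

Fix a disk $W^*$ that is compactly contained in $\Delta^*\cap\D$, and let $W_A=\omega(F^{-1}(W^*))\subset V$. The set $\chi(W_A)$ contains a disk of definite size in a fixed compact subset of $\D$. By Koebe's theorem,
$$\area N_A(\varepsilon)\lesssim\varepsilon^\alpha\area W_A .$$

The points of $\omega^{-1}(W_A)$ are at distance $\simeq|C_A|$ both from $A$ and from the circle. Cells are nested or non-overlapping. So by \ref{C3}, an interval of length $\simeq t$ meets a bounded number of cells of length $\simeq t$. Hence the sets $W_A$ have bounded overlap, and their areas have a finite sum.
\end{proof}

\begin{proof}[Proof that \ref{main:1} implies \ref{main:2} in Theorem \ref{theorem:main}]
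Extend $h$ to each complementary component by the Beurling--Ahlfors extension in our coordinates. The Riemann maps are continuous up to the boundary and the bubbles form a null sequence. So we obtain a homeomorphism $\phi$ of $\widehat\C$ that is locally quasiconformal off $K_1$. It is weakly type-preserving by Lemma \ref{lemma:h}.

By Lemma \ref{lemma:BA} and Proposition \ref{proposition:distortion}, there is $c>0$ such that for large $T$ the set $\{K_\phi>T\}$ is contained in $\bigcup_AN_A(e^{-cT})$. By Lemma \ref{lemma:area}, its area decays exponentially in $T$. Thus $K_\phi$ is exponentially integrable on $\widehat\C\setminus K_1$.

Suppose first that $K_1=J(z^2-1)$. From $|D\phi|^2\le K_\phi J_\phi$ and the Cauchy--Schwarz inequality, $\phi$ lies in $W^{1,1}$ off $K_1$. By \ref{D2}, it is a David map. This $K_1$ has no parabolic points, so it has an admissible homeomorphism onto every $K_2$. By \ref{D2} again, $K_2$ is conformally removable, as was also shown in \cite{LMM26}.

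In general, \ref{D1} gives a David map $\Theta$ with $\mu_\Theta=\mu_\phi$ off $K_1$ and $\mu_\Theta=0$ on $K_1$. The homeomorphism $\Theta\circ\phi^{-1}$ is conformal off $K_2$, so it is a M\"obius transformation. Therefore $\phi$ is a David map.
\end{proof}

\section{Persistence of cusps}

Let $\phi$ and $x$ be as in Theorem \ref{theorem:cusps}. If $x$ lies on no bubble, then it has a single prime end and there is nothing to prove. So assume that $x$ is marked. Then $\phi(x)$ is marked as well.

\subsection{Depth estimates}
Fix a branch at $x$ and a simple point $u_0$ on it close to $x$, and put $u_k=g_x^k(u_0)$. Let $A$ be one of the two prime ends that flank the branch. Choose a conformal or anticonformal map $\omega$ from the upper half-plane $\UH$ onto the component of $A$, such that $0$ corresponds to $A$, the point $1$ corresponds to $u_0$, and $u_k$ corresponds to a point $e^{-d_k}\in(0,1)$. By \eqref{tail},
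\begin{equation}\label{depth}
d_k\simeq k\quad\text{if $A$ is hyperbolic},\qquad d_k\simeq\log k\quad\text{if $A$ is parabolic}.
\end{equation}
Uniformize the image component so that the induced map of $\UH$ fixes $0,1,\infty$. Let $\phi(u_k)$ correspond to $e^{-d_k'}$.

\begin{lemma}\label{lemma:depth}
For large $k$ we have $d_k/\log k\lesssim d_k'\lesssim d_k\log k$.
\end{lemma}

\begin{proof}
We may assume that $\infty$ lies in a different component. Let $R_k=\{z\in\UH:e^{-d_k}/2<|z|<2\}$ and
$$Q_k=\int_{R_k}K_\phi(\omega(z))\,|z|^{-2}\,dA(z).$$
We first show that $Q_k\lesssim d_k\log k$.

Put $J(z)=|z|^2|\omega'(z)|^2$, and consider the points $z_j=2^{-j}i$ with $0\le j\lesssim d_k$. We claim that $J(z_j)\gtrsim k^{-C}$. If $A$ is parabolic, then $j\lesssim\log k$ and the claim follows from Koebe's theorem.

If $A$ is hyperbolic, fix a point $w$ of the component near $A$. Then $\omega(z_j)$ is at bounded hyperbolic distance from $g_x^n(w)$ for some $n\lesssim j+1\lesssim k$. By Koebe's theorem,
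$$J(z_j)^{1/2}\simeq\dist(g_x^n(w),K_1)\gtrsim|(g_x^n)'(w)|.$$
Since $x$ is parabolic, $g_x$ is a parabolic germ in the plane, possibly pulled back by a map of local degree $2$. Its derivatives along an orbit that converges to $x$ decay only polynomially. This proves the claim.

Koebe's theorem now gives $\log(1/J(z))\lesssim\log k+\log(|z|/\operatorname{Im}z)$ on $R_k$. The inequality $t\le e^t$, with $t=cK_\phi\circ\omega+\log J$, yields
$$c\,K_\phi\circ\omega\le e^{cK_\phi\circ\omega}J+\log(1/J).$$
We integrate over $R_k$ against $|z|^{-2}dA$. For small $c$, the first term contributes a bounded amount, since $\phi$ is a David map and $\omega$ is bounded on the sets $R_k$. The second term contributes $\lesssim d_k\log k$. This proves the bound on $Q_k$.

Next we use two test functions on $\UH$. The first is $1+d_k^{-1}\log|z|$, truncated to take values in $[0,1]$. It equals $0$ on $[0,e^{-d_k}]$ and $1$ on $[1,\infty)$. The second equals $1$ on $[e^{-d_k},1]$ and $0$ on $(-\infty,0]$. We choose it to vanish outside $R_k$ and to have gradient $\lesssim1/|z|$.

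The corresponding condensers in the image half-plane have capacities $\simeq1/d_k'$ and $\simeq d_k'$. By \ref{D3} and conformal invariance,
$$1/d_k'\lesssim Q_k/d_k^2\qquad\text{and}\qquad d_k'\lesssim Q_k.\qedhere$$
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{theorem:cusps}]
Let $A$ and $\widetilde A$ flank the same branch at $x$, with $A$ hyperbolic. Write $d_k'$ and $\widetilde d_k'$ for the depths in the image. The point $\phi(u_k)$ lies in the $n_k$-th fundamental arc of $g_{\phi(x)}$, where $n_k\to\infty$. By \eqref{tail}, each of the two depths is $\simeq n_k$ if its prime end in $K_2$ is hyperbolic, and $\simeq\log n_k$ if it is parabolic.

Suppose that $\widetilde A$ is parabolic. By \eqref{depth} and Lemma \ref{lemma:depth}, we have $d_k'\gtrsim k/\log k$ and $\widetilde d_k'\lesssim(\log k)^2$. So $d_k'/\widetilde d_k'\to\infty$. This forces $\phi(A)$ to be hyperbolic and $\phi(\widetilde A)$ to be parabolic.

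Suppose that $\widetilde A$ is hyperbolic and that $\phi(A)$ is known to be hyperbolic. Then $n_k\lesssim k\log k$, while $\widetilde d_k'\gtrsim k/\log k$. So $\widetilde d_k'$ is not $O(\log n_k)$, and $\phi(\widetilde A)$ is hyperbolic.

There is at least one parabolic prime end at $x$. Going around $x$ from it and applying these two observations, we reach every hyperbolic prime end.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{theorem:main}]
A weakly type-preserving David map takes parabolic points to parabolic points. By Theorem \ref{theorem:cusps} it is admissible, so \ref{main:2} implies \ref{main:1}.

Now assume the hypothesis in the last sentence of the theorem. Any David map from $K_1$ to $K_2$ takes the parabolic points of $K_1$ to contact points. Moreover, every parabolic prime end of $K_1$ is adjacent to a hyperbolic one. By Theorem \ref{theorem:cusps}, the map is admissible.
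\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:counter}]
The polynomial $P(z)=2z^2-z^3$ is linearly conjugate to $z^3+2iz^2$, whose Julia set is a Basilica \cite[\S1.3]{LMM26}. We have $P(z)-z=-z(z-1)^2$, and the critical points are $0$ and $4/3$. The interval $[0,1)$ is attracted to the superattracting point $0$. The interval $(1,4/3]$ is attracted to the parabolic point $1$. Hence $1$ is a contact point of two invariant bubbles, and the prime end at $1$ of the bubble that contains $0$ is hyperbolic.

No critical point lies in $K_1$. So every parabolic prime end of $K_1$ is a prime end of a bubble at a contact point. In $K_2$, all prime ends of bubbles at contact points are parabolic. Therefore every homeomorphism from $K_1$ to $K_2$ is weakly type-preserving, and it takes a hyperbolic prime end at the parabolic point $1$ to a parabolic one. By Theorem \ref{theorem:cusps}, it is not a David map.
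\end{proof}

\section{Kleinian Basilicas}

\begin{proof}[Proof of Corollary \ref{corollary:klein}]
By Section \ref{section:marked}, the only hyperbolic prime ends at parabolic points of $K_1$ are those of $U_\infty$ at contact points. All such prime ends of $K_2$ are hyperbolic. So the given homeomorphism is admissible, and Theorem \ref{theorem:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:order}]
Let $\Gamma_1$ be the graph with a black vertex $b$, white vertices $w$ and $w'$, edges $bw$ and $ww'$, and loops at $b$ and $w$. Let $\Gamma_2$ be obtained by adding a black vertex $b'$ and the edge $wb'$.

Choose a hyperbolic surface of finite area and a multicurve with dual graph $\Gamma_i$, such that exactly the white pieces contain punctures. Pinching the multicurve gives a geometrically finite group on the boundary of a Bers slice \cite{Mas70}. Its limit set $K_i$ is a Basilica \cite[\S1]{LMM26}.

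Each bubble is labeled by a vertex $v$. The bubbles that touch it are labeled by the neighbors of $v$, and each neighbor occurs at a dense set of contact points. Simple parabolic points are dense on its boundary if $v$ is white, and absent if $v$ is black.

Suppose that $\mathcal R$ is a nonempty relation between the vertices of two such graphs, with the following two properties for each $(u,v)\in\mathcal R$.
\begin{itemize}
\item If $u$ is white, then $v$ is white.
\item Each neighbor of $u$ is related to a neighbor of $v$, and each neighbor of $v$ is related to a neighbor of $u$.
\end{itemize}
Start with two bubbles that have related labels. By Cantor's back-and-forth argument, we can pair their contact points in cyclic order so that the neighboring bubbles have related labels. If the first bubble is white, we pair the simple parabolic points at the same time. Continuing along the contact tree gives a homeomorphism of the outer circles that respects the identifications. It extends to an admissible homeomorphism of the sphere.

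From $\Gamma_2$ to $\Gamma_1$, use the identity relation together with $(b',w')$. From $\Gamma_1$ to $\Gamma_2$, use the identity relation together with all pairs $(b,v)$. Both relations have the required properties. By Theorem \ref{theorem:main}, $K_2\succeq K_1$ and $K_1\succeq K_2$.

A quasiconformal map between Kleinian Basilicas preserves the colors of the bubbles \cite[\S1.2]{LMM26}. In $K_2$ there is a black bubble all of whose neighbors are white, and in $K_1$ there is none. Hence $K_1$ and $K_2$ are not quasiconformally equivalent.
\end{proof}

\end{document}
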